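\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\TT}{\mathbf T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\DT}{\mathsf{DT}^{\mathrm K}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
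\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the Nekrasov and Awata--Kanno formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the plethystic formula for the rank $r$ K-theoretic
Donaldson--Thomas partition function of $\BA^3$, a theorem of Okounkov for $r=1$
and of Fasola--Monavari--Ricolfi and Arbesfeld--Kononov in general. The rank $1$
case is proved along the way, with no use of factorisable sheaves or of any
enumeration of plane partitions. Localisation on two projective toric $3$-folds
controls the poles of the logarithm of the partition function. A count of zeros
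then shows that the logarithm is determined by its first order term along
$t_1t_2=1$, to which only cylinders over hooks contribute.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Overview}
The Quot scheme $\Quot_{\BA^3}(\OO^{\oplus r},n)$ of length $n$ quotients of
$\OO^{\oplus r}$ is the critical locus of a function on a smooth variety
\cite{BR}. It therefore has a twisted virtual structure sheaf
$\widehat\OO^{\vir}$ in the sense of Nekrasov--Okounkov \cite{NO}. This class is
equivariant for the torus $\TT=(\BC^*)^3\times(\BC^*)^r$, whose parameters
$t=(t_1,t_2,t_3)$ and $w=(w_1,\dots,w_r)$ scale the coordinates of $\BA^3$ and the
summands of $\OO^{\oplus r}$. The equivariant Euler characteristics form the
\emph{rank $r$ K-theoretic Donaldson--Thomas} (DT) \emph{partition function}
\[
\DT_r(\BA^3,q,t,w)=\sum_{n\geq0}q^n\,
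\chi\bigl(\Quot_{\BA^3}(\OO^{\oplus r},n),\widehat\OO^{\vir}\bigr).
\]
A closed formula was predicted by Nekrasov \cite{Nek} for $r=1$ and by
Awata--Kanno \cite{AwK} for all $r$. Fasola, Monavari and Ricolfi \cite{FMR} proved
it by reduction to $r=1$, where it is a theorem of Okounkov
\cite[Thm.~3.3.6]{Ok}. Most of the difficulty lies in that theorem. The purpose of
this paper is to derive the whole formula, rank $1$ included, from virtual
localisation and elementary algebra.

\subsection{Main results}
Put $\ft=t_1t_2t_3$ and $[x]=x^{1/2}-x^{-1/2}$. The plethystic exponential of a
power series $f$ in $q$ without constant term is
$\Exp f(q,t)=\exp\sum_{k\geq1}f(q^k,t^k)/k$, where $t^k=(t_1^k,t_2^k,t_3^k)$.

\begin{thm}[{\cite[Thm.~A]{FMR}}]\label{main}
For every $r\geq1$ one has $\DT_r(\BA^3,(-1)^rq,t,w)=\Exp\sF_r(q,t)$, where
\[
\sF_r(q,t)=\frac{[\ft^r]}{[\ft][\ft^{r/2}q][\ft^{r/2}q^{-1}]}\,
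\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3]}.
\]
\end{thm}

We compare the \emph{ordinary} logarithms of the two sides, one power of $q$ at a
time. In rank $1$, after rescaling $q$, both coefficients of $q^n$ turn out to lie
in the following vector space.

\begin{definition}\label{def:adm}
Let $n\geq1$. A symmetric rational function $f\in\BQ(t_1,t_2,t_3)$ is
\emph{$n$-admissible} if
\begin{itemize}
\item[(a)] $N=(1-t_1^n)(1-t_2^n)(1-t_3^n)f$ is a Laurent polynomial,
\item[(b)] $N(\zeta t_1,t_2,\zeta)=N(t_1,t_2,\zeta)$ whenever $\zeta^n=1$, and
\item[(c)] $f(zt_1,z^{-1}t_2,t_3)$ has finite limits as $z\to0$ and as $z\to\infty$.
\end{itemize}
\end{definition}

\begin{thm}\label{unique}
An $n$-admissible function vanishing to order at least $2$ along $t_1t_2=1$ is zero.
\end{thm}

So it is enough to check the rank $1$ formula to first order along $t_1t_2=1$. To
that order the sum over plane partitions collapses to a sum over cylinders on
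hooks, which we evaluate by hand.

\subsection{Related works}
Okounkov's proof \cite[\S\,3, \S\,5.3]{Ok} lifts the pushforwards of
$\widehat\OO^{\vir}$ to a factorisable sequence of sheaves on the symmetric
products of $\BA^3$, and uses a structure theorem for such sequences to control the
plethystic logarithm. Rigidity leaves one unknown series, which is found in a limit
of the parameters from a refinement of MacMahon's formula. We replace the first
step by Proposition~\ref{prop:adm} and the last by Proposition~\ref{prop:first}.

Theorem~\ref{main} is also a specialisation of the magnificent four formula on
$\BA^4$, proved in all ranks by Kool--Rennemo \cite{KR}. Their proof, and Cao's
Hall algebra proof in rank $1$ \cite{Cao}, take Okounkov's theorem as an input.
Liu \cite{Liu} proves the rank $1$ formula on $\BA^4$ by combining an analysis of
poles with a quantum difference equation, obtained from a degeneration formula for
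relative Hilbert stacks. No $4$-fold or relative theory is needed here.

Several of our ingredients come from earlier work. Condition (c) is the rigidity
principle of \cite{NO,Ok}, and Okounkov too combines it with vanishing along
$t_1t_2=1$. Constraining the logarithm of the vertex through global toric geometry
goes back to the cohomological calculation of \cite{MNOP2}, and the product
\eqref{eq:toricproduct} is of a kind familiar from surfaces \cite{EGL}.
Lemma~\ref{lem:order} is a case of a result of Okounkov--Pandharipande
\cite[Lemma~6 and Formula~(13)]{OP}; first order calculations with cylinders over
rim hooks appear there and in \cite{PP}. In \S\,\ref{sec:higher}, the independence
of $w$ is proved by the argument of Arbesfeld--Kononov \cite{ArK}, as outlined in
\cite[\S\,6.2]{FMR}, and the limit that follows is the one taken in \cite{FMR}. We
reprove each of these statements in the form we use. What is new, to our
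knowledge, is the way (a) and (b) are obtained, Theorem~\ref{unique}, and the
resulting proof in rank $1$.

\subsection{Plan of the paper}
In \S\,\ref{sec:background} we fix notation and state the foundational results we
quote. In \S\,\ref{sec:vertex} we write the partition function as a sum over plane
partitions. In \S\,\ref{sec:rank1} we prove Theorem~\ref{unique} and the rank $1$
formula. The proof of Theorem~\ref{main} is completed in \S\,\ref{sec:higher}.

\begin{conventions}
The ground field is $\BC$, and $\mu_n$ is the group of $n$-th roots of unity. The
coordinate function $x_i$ on $\BA^3$ has weight $t_i$, and the $\alpha$-th
generator of $\OO^{\oplus r}$ has weight $w_\alpha$. We set
\[
\kappa=\ft^{1/2},\qquad P=(1-t_1)(1-t_2)(1-t_3),
\]
and pass tacitly to the double cover of $\TT$ on which $\kappa$ is a character. A
\emph{plane partition} is a finite subset $\pi\subset\BZ_{\geq0}^3$ whose complement
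is the set of exponents of a monomial ideal $I_\pi$. The character of $\OO/I_\pi$ is
$\sQ_\pi=\sum_{(i,j,k)\in\pi}t_1^it_2^jt_3^k$.
\end{conventions}

\section{Background material}\label{sec:background}

\subsection{Characters and brackets}
We write a virtual torus representation as a finite sum $A=\sum_v\nu_v\,v$ of
monomials with integer multiplicities, and put $\overline A=\sum\nu_v\,v^{-1}$,
$\rk A=\sum\nu_v$ and $\det A=\prod v^{\nu_v}$. If the weight $1$ does not occur in
$A$, set $\Lambda^\bullet A=\prod(1-v)^{\nu_v}$ and $[A]=\prod[v]^{\nu_v}$, so that
\begin{equation}\label{eq:bracket}
[-A]=\frac{(\det A)^{-1/2}}{\Lambda^\bullet\overline A}.
\end{equation}
If neither $1$ nor $\ft^{-1}$ occurs in $A$, then
\begin{equation}\label{eq:half}
\bigl[-(A-\ft^{-1}\overline A)\bigr]=(-\kappa)^{-\rk A}\{A\},
\qquad\text{where}\quad
\{A\}=\prod_v\left(\frac{1-\ft v}{1-v}\right)^{\nu_v},
\end{equation}
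because $[\ft^{-1}v^{-1}]/[v]=-\kappa^{-1}(1-\ft v)/(1-v)$.

\subsection{Virtual localisation}\label{sec:loc}
Let a torus act on a quasiprojective scheme $Y$ with an equivariant perfect
obstruction theory. Assume that there are finitely many fixed points, and that the
weight $1$ occurs in neither the tangent space nor the obstruction space at any of
them. Write $T^{\vir}_y$ for the tangent space minus the obstruction space at $y$.
The virtual localisation formula (\cite[\S\,7]{FG}, \cite[\S\,3]{Qu}) says that
\begin{equation}\label{eq:loc}
\OO_Y^{\vir}\otimes M=\sum_{y\text{ fixed}}
\frac{M_y}{\Lambda^\bullet\overline{T^{\vir}_y}}\;\OO_y
\end{equation}
in localised equivariant K-theory, for each equivariant line bundle $M$ with fibre
weights $M_y$. If $Y$ is proper, the sum of the coefficients on the right is
$\chi(Y,\OO_Y^{\vir}\otimes M)$, and is thus a Laurent polynomial. Otherwise this
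sum is the definition of the Euler characteristic.

\subsection{Hilbert schemes of points on toric 3-folds}\label{sec:hilb}
We quote two standard facts. The first is \cite[Lemma~4.1]{BF}: no integer power of
$\ft$, including $1$, is a weight of the tangent space $\Hom(I_\pi,\OO/I_\pi)$.

For the second, let $X$ be a smooth projective toric $3$-fold. Each fixed point
$p\in X$ is the origin of a chart $\BA^3$, and we write $t_p$ for the triple of
weights of the coordinate functions of that chart. The projective scheme $\Hilb^nX$
carries the equivariant DT obstruction theory \cite{Th,MNOP1,Ri}. By
\cite[\S\,4]{MNOP1} it satisfies the assumptions of \S\,\ref{sec:loc}, its fixed
points are the tuples $(\pi_p)_p$ of plane partitions of total size $n$, and the
virtual tangent space at such a point is $\sum_p\sV_{\pi_p}(t_p)$, where
\begin{equation}\label{eq:vertex}
\sV_\pi=\sQ_\pi-\ft^{-1}\overline\sQ_\pi+\ft^{-1}P\,\sQ_\pi\overline\sQ_\pi .
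\end{equation}

\section{The local Quot scheme and its vertex}\label{sec:vertex}

\subsection{The critical structure}
Let $\mathcal M$ be the smooth variety of triples of endomorphisms $A_1,A_2,A_3$ of
an $n$-dimensional vector space $V$, together with $r$ vectors generating $V$ under
the $A_i$, modulo $\mathrm{GL}(V)$. By \cite[Thm.~2.6]{BR}, the scheme
$Y=\Quot_{\BA^3}(\OO^{\oplus r},n)$ is the critical locus of the function
$\Tr A_1[A_2,A_3]$ on $\mathcal M$, which has weight $\ft$. The invariants in
Theorem~\ref{main} are defined by means of the Hessian obstruction theory
\[
\bigl[\,\ft\otimes T_{\mathcal M}|_Y\longrightarrow\Omega_{\mathcal M}|_Y\,\bigr]
\]
and the class $\widehat\OO^{\vir}=\OO^{\vir}\otimes\mathcal K_{\vir}^{1/2}$. Here
$\mathcal K_{\vir}^{1/2}=\kappa^{-\dim\mathcal M}\otimes K_{\mathcal M}|_Y$ is a
square root of the determinant of this complex.

\subsection{Contributions of the fixed points}
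The weight spaces of $\BC[x_1,x_2,x_3]^{\oplus r}$ are lines. Hence the fixed points
of $Y$ are the submodules $\bigoplus_\alpha I_{\pi_\alpha}$, indexed by tuples
$\bpi=(\pi_1,\dots,\pi_r)$ of total size $|\bpi|=n$. The Zariski tangent space at
$\bpi$ is
\[
T_\bpi=\sum_{\alpha,\beta}w_\alpha^{-1}w_\beta\,
\Hom(I_{\pi_\alpha},\OO/I_{\pi_\beta}),
\]
and the obstruction space is $\ft^{-1}\overline T_\bpi$ since the Hessian is
symmetric. By \S\,\ref{sec:hilb}, no power of $\ft$ occurs in $T_\bpi$. So
\eqref{eq:loc} applies, and together with \eqref{eq:bracket} it gives
\[
\DT_r(\BA^3,q,t,w)=\sum_\bpi q^{|\bpi|}\,[-T^{\vir}_\bpi].
\]

\begin{lemma}\label{lem:bounded}
Multiply each $t_i$ and $w_\alpha$ by an integer power of $z$, in such a way that
$\ft$ is unchanged. Then $[-T_\bpi^{\vir}]$ has finite limits as $z\to0$ and as
$z\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:half} we have $[-T^{\vir}_\bpi]=(-\kappa)^{-\rk T_\bpi}\{T_\bpi\}$. Each
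factor $(1-\ft v)/(1-v)$ is either independent of $z$, or tends to $1$ at one end
and to $\ft$ at the other.
\end{proof}

At $\bpi$ we have $V=\sum_\alpha w_\alpha\sQ_{\pi_\alpha}$, and the description of
$\mathcal M$ as a quotient gives
\[
T_{\mathcal M}|_\bpi=(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)V\overline V
+\sum_\alpha w_\alpha^{-1}V.
\]
Subtracting $\ft^{-1}$ times the dual, we find
$T^{\vir}_\bpi=\sum_{\alpha,\beta}\sV_{\alpha\beta}$ with
\[
\sV_{\alpha\beta}=w_\alpha^{-1}w_\beta\bigl(\sQ_{\pi_\beta}
-\ft^{-1}\overline\sQ_{\pi_\alpha}
+\ft^{-1}P\,\sQ_{\pi_\beta}\overline\sQ_{\pi_\alpha}\bigr).
\]
Here $\sV_{\alpha\alpha}=\sV_{\pi_\alpha}$ and
$\rk\sV_{\alpha\beta}=|\pi_\beta|-|\pi_\alpha|$. Also
$\sV_{\beta\alpha}=-\ft^{-1}\overline\sV_{\alpha\beta}$, because
$\overline P=-\ft^{-1}P$. Thus \eqref{eq:half} yields
\begin{equation}\label{eq:split}
[-T_\bpi^{\vir}]=\prod_\alpha[-\sV_{\pi_\alpha}]
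\prod_{\alpha<\beta}(-\kappa)^{|\pi_\alpha|-|\pi_\beta|}\{\sV_{\alpha\beta}\}.
\end{equation}

\subsection{Removing the square roots}
From now on we work with the series
\[
\sZ_r(q)=\DT_r(\BA^3,(-\kappa)^rq,t,w).
\]
Every multiple of $P$ has trivial determinant, so
$\det\sV_\pi=\ft^{|\pi|}(\det\sQ_\pi)^2$. By \eqref{eq:bracket},
\begin{equation}\label{eq:weight}
\sZ_1(q)=\sum_\pi\sW_\pi\,q^{|\pi|},\qquad
\sW_\pi=(-\kappa)^{|\pi|}[-\sV_\pi]
=\frac{(-1)^{|\pi|}}{\det\sQ_\pi\cdot\Lambda^\bullet\overline\sV_\pi}\in\BQ(t).
\end{equation}
Define $\ell_n\in\BQ(t)$ by $\log\sZ_1(q)=\sum_{n\geq1}\ell_nq^n$. Each $\ell_n$ is
a polynomial in the $\sW_\pi$, and is symmetric in $t_1,t_2,t_3$ since permuting the
axes permutes the plane partitions of each size.

On the other side of Theorem~\ref{main}, put
\[
\sG(t)=\frac{[t_1t_2][t_1t_3][t_2t_3]}{[\ft][t_1][t_2][t_3]}
=-\frac{(1-t_1t_2)(1-t_1t_3)(1-t_2t_3)}{(1-\ft)P},
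\qquad
g_n=(1-\ft^n)\sum_{k\mid n}\frac{\sG(t^k)}{k}.
\]
Expanding the brackets, we get
\[
\sF_r(\kappa^rq,t)=\sG(t)\,\frac{(1-\ft^r)\,q}{(1-q)(1-\ft^rq)}
=\sG(t)\sum_{m\geq1}(1-\ft^{rm})q^m .
\]
The substitution $q\mapsto\kappa^rq$ commutes with $\Exp$. Therefore
Theorem~\ref{main} is equivalent to
\begin{equation}\label{eq:goal}
\log\sZ_r(q)=\sum_{n\geq1}\frac{1-\ft^{rn}}{1-\ft^n}\,g_n\,q^n .
\end{equation}

\section{The rank 1 K-theoretic DT partition function}\label{sec:rank1}

In this section we prove \eqref{eq:goal} for $r=1$.

\begin{theorem}\label{thm:rank1}
For every $n\geq1$ one has $\ell_n=g_n$.
\end{theorem}

\subsection{Proof of Theorem \ref{unique}}
Let $f$ be as in the theorem, with numerator $N$ as in Definition~\ref{def:adm}.
Then $N$ is symmetric and divisible by $(1-t_1t_2)^2$, hence also by
$(1-t_1t_3)^2$. By (c), the exponents of $z$ in $N(zt_1,z^{-1}t_2,t_3)$ lie between
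$-n$ and $n$. We claim that for each $c\in\BC^*$,
\begin{equation}\label{eq:slice}
N(\xi,t_2,c)=0\ \text{ for all }\xi\in\mu_n
\quad\Longrightarrow\quad N(t_1,t_2,c)=0.
\end{equation}
Indeed, take $b\in\BC^*\setminus\mu_n$. The polynomial $z^nN(z,b/z,c)$ has degree at
most $2n$. By the hypothesis and by symmetry, it vanishes at the $2n$ points of
$\mu_n\cup b\mu_n$. It also has a multiple root at $z=c^{-1}$. This makes at least
$2n+1$ roots counted with multiplicity, so the polynomial is zero. The points
$(z,b/z)$ are dense in $(\BC^*)^2$, and the claim follows.

Let $\omega$ generate $\mu_n$. By (b) and by symmetry, the Laurent polynomial
$N(\omega^i,t_2,\omega^j)$ is unchanged under $(i,j)\mapsto(i\pm j,j)$ and
$(i,j)\mapsto(j,i)$. By Euclid's algorithm these moves take any pair of integers to
one of the form $(0,d)$, and then to $(-d,d)$. But $N(\omega^{-d},t_2,\omega^d)=0$,
as $1-t_1t_3$ divides $N$. So the hypothesis of \eqref{eq:slice} holds for each
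$c\in\mu_n$, and $N$ vanishes whenever $t_3\in\mu_n$. By symmetry $N$ vanishes
whenever $t_1\in\mu_n$. Now the hypothesis of \eqref{eq:slice} holds for every
$c\in\BC^*$, and $N=0$.\qed

\subsection{Poles via compact toric 3-folds}

\begin{lemma}\label{lem:toric}
Let $L$ be an equivariant line bundle on a smooth projective toric $3$-fold $X$.
Then $\sum_pL_p^n\,\ell_n(t_p)$, summed over the fixed points of $X$, is a Laurent
polynomial.
\end{lemma}

\begin{proof}
Consider the tautological bundle on $\Hilb^mX$ whose fibre at a subscheme $Z$ is
$H^0(L^\vee|_Z)$, and let $M_m$ be the dual of its determinant. The weight of $M_m$
at $(\pi_p)_p$ is $\prod_pL_p^{|\pi_p|}/\det\sQ_{\pi_p}(t_p)$. By \eqref{eq:loc},
\S\,\ref{sec:hilb} and \eqref{eq:weight},
\begin{equation}\label{eq:toricproduct}
\sum_{m\geq0}(-q)^m\chi(\Hilb^mX,\OO^{\vir}\otimes M_m)
=\prod_p\sum_\pi\sW_\pi(t_p)\,(L_pq)^{|\pi|}.
\end{equation}
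The coefficients on the left are Laurent polynomials since $\Hilb^mX$ is proper. The
same then holds for the coefficients of the logarithm, which are the sums in the
statement.
\end{proof}

\begin{prop}\label{prop:adm}
The functions $\ell_n$ and $g_n$ are $n$-admissible.
\end{prop}

\begin{proof}
We start with $\ell_n$, for which (c) follows from Lemma~\ref{lem:bounded}.
Compactify $\BA^3$ to $X_0=(\BP^1)^3$ or to $X_1=\BP^2\times\BP^1$, where in the
second case $x_1,x_3$ are the affine coordinates on $\BP^2$. Let $D_i$ be the closure
of $\{x_i=0\}$. At a fixed point $p$, the ideal sheaf $\OO(-D_i)$ has weight $1$ if
$p\notin D_i$, and otherwise has the weight of the local coordinate cutting out
$D_i$. Apply Lemma~\ref{lem:toric} to $L=\OO(-\sum_{i\in J}D_i)$ and add the results
with signs $(-1)^{|J|}$, over all $J\subset\{1,\dots,j\}$. This shows that
\begin{equation}\label{eq:strata}
\sum_{p\in D_1\cap\dots\cap D_j}\ell_n(t_p)\prod_{i=1}^j\bigl(1-\OO(-D_i)_p^n\bigr)
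\end{equation}
is a Laurent polynomial.

For $j=3$ the only point in the sum is the origin, and we obtain (a). For $j=2$ there
is one more point on $X_e$, with local coordinates $(x_1x_3^{-e},x_2,x_3^{-1})$, and
\eqref{eq:strata} reads
\[
\frac{N(t_1,t_2,t_3)-t_3^n\,N(t_1t_3^{-e},t_2,t_3^{-1})}{1-t_3^n}.
\]
The numerator must vanish at $t_3=\zeta^{-1}$ for $\zeta\in\mu_n$. Hence
$N(\zeta^et_1,t_2,\zeta)=N(t_1,t_2,\zeta^{-1})$ for both $e=0$ and $e=1$, which gives
(b).

As for $g_n$, symmetry and (c) are visible in the formula for $\sG$. For $k\mid n$,
the product of $(1-\ft^n)\sG(t^k)$ with $\prod_i(1-t_i^n)$ is a polynomial in
$t_1^k,t_2^k,t_3^k$ divisible by $(1-t_3^n)/(1-t_3^k)$. This gives (a). Its value at
$t_3=\zeta\in\mu_n$ is zero if $\zeta^k\neq1$, and is unchanged under
$t_1\mapsto\zeta t_1$ if $\zeta^k=1$. This gives (b).
\end{proof}

\subsection{The first order term}
Parametrise the divisor $\Delta=\{t_1t_2=1\}$ by $t=(s,s^{-1},u)$. For $f\in\BQ(t)$
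let $\ord f$ be its order of vanishing along $\Delta$, and if $\ord f\geq1$ put
\[
\partial f=\frac{f}{1-t_1t_2}\bigg|_\Delta\in\BQ(s,u).
\]
For $a,b\geq0$ and $m\geq1$, the \emph{hook cylinder} $\pi(a,b,m)$ is the plane
partition with character $HU$, where
\[
H=1+\sum_{i=1}^at_1^i+\sum_{j=1}^bt_2^j,\qquad U=1+t_3+\dots+t_3^{m-1}.
\]

\begin{lemma}\label{lem:order}
If $\pi\neq\emptyset$ then $\ord\sW_\pi\geq1$, with equality exactly when $\pi$ is a
hook cylinder.
\end{lemma}

\begin{proof}
For a monomial $v\neq1$, the order of $1-v$ is $1$ if $v$ is a power of $t_1t_2$, and
$0$ otherwise. So by \eqref{eq:weight}, $\ord\sW_\pi$ is minus the constant term of
$\sV_\pi|_\Delta$.

Slice $\pi$ into Young diagrams $\lambda_c=\{(i,j):(i,j,c)\in\pi\}$ and put
$\delta_c=(1-s)\sum_{(i,j)\in\lambda_c}s^{i-j}$. Give $\BZ[s^{\pm1}]$ the inner
product for which the monomials are orthonormal. Let $d_c$ be the length of the main
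diagonal of $\lambda_c$. The lengths of the successive diagonals of $\lambda_c$ rise
from $0$ to $d_c$ and fall back to $0$, in steps of size at most $1$. Hence
$\|\delta_c\|^2=2d_c$. With $\delta=\sum_cu^c\delta_c$, Formula \eqref{eq:vertex}
becomes
\[
\sV_\pi|_\Delta=\sQ_\pi|_\Delta-u^{-1}\overline\sQ_\pi|_\Delta
+(u^{-1}-1)\,\delta\overline\delta .
\]
The first summand has constant term $d_0=\frac12\|\delta_0\|^2$, and the second has
none. Therefore
\[
\ord\sW_\pi=-\frac12\|\delta_0\|^2
+\sum_{c\geq0}\bigl(\|\delta_c\|^2-\langle\delta_c,\delta_{c+1}\rangle\bigr)
=\frac12\sum_{c\geq0}\|\delta_c-\delta_{c+1}\|^2 .
\]
If $\lambda_{m-1}$ is the last nonempty slice, the term $c=m-1$ contributes
$d_{m-1}\geq1$. The total is $1$ exactly when $d_{m-1}=1$ and
$\delta_0=\dots=\delta_{m-1}$. Since the slices are nested, this says that
$\lambda_0=\dots=\lambda_{m-1}$ is a hook.
\end{proof}

\begin{lemma}\label{lem:hook}
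Put $k=a+b+1$, $y=u^m$ and $\psi(x)=(1-yx)/(1-x)$. Then
\[
\partial\sW_{\pi(a,b,m)}=-\frac{\psi(s^k)\psi(s^{-k})}{1-y}\,
\prod_{i=1}^a\psi(s^i)\prod_{j=1}^b\psi(s^{-j}).
\]
\end{lemma}

\begin{proof}
Let $\pi=\pi(a,b,m)$. Set $E=(1-t_1^{-1})(1-t_2^{-1})H\overline H$ and $B=H-E$. We
have $\overline E=t_1t_2E$ and $(t_3^{-1}-1)U\overline U=t_3^{-1}\overline U-U$, so
\eqref{eq:vertex} reads
\[
\sV_\pi=UH-\ft^{-1}\overline{UH}+(t_3^{-1}\overline U-U)E=UB-\ft^{-1}\overline{UB}.
\]
Summing the geometric progressions in $\overline H$ gives
\[
B=H\cdot\bigl(t_1^{-1}t_2^{-1}+t_1^{-a-1}(1-t_2^{-1})+t_2^{-b-1}(1-t_1^{-1})\bigr).
\]
The only power of $t_1t_2$ arising in this product is $(t_1t_2)^{-1}$, to which the
three summands contribute $1$, $-1$ and $-1$. Thus $B=B'-(t_1t_2)^{-1}$, where $B'$
contains no power of $t_1t_2$. In particular neither $1$ nor $\ft^{-1}$ occurs in
$UB$. Since $\rk UB=km=|\pi|$, Formula \eqref{eq:half} gives
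\[
\sW_\pi=\{UB\}=\{UB'\}\prod_{c=0}^{m-1}\frac{1-t_3^c(t_1t_2)^{-1}}{1-t_3^{c+1}} .
\]
Applying $\partial$ to the product over $c$ gives $-1/(1-y)$. All factors of
$\{UB'\}$ have order $0$, so its restriction to $\Delta$ can be computed from
$B'|_\Delta$. From $(1-s)H|_\Delta=s^{-b}(1-s^k)$ we get
$E|_\Delta=2-s^k-s^{-k}$, and so
\[
B'|_\Delta=s^k+s^{-k}+\sum_{i=1}^as^i+\sum_{j=1}^bs^{-j}.
\]
Each monomial $x$ in this sum contributes
$\prod_{c=0}^{m-1}(1-u^{c+1}x)/(1-u^cx)=\psi(x)$.
\end{proof}

The sum over hooks of a given size is a consequence of the $q$-binomial theorem. We
include the usual argument.

\begin{lemma}\label{lem:sum}
For every $k\geq1$ there is an identity
\[
\sum_{a+b=k-1}\ \prod_{i=1}^a\psi(s^i)\prod_{j=1}^b\psi(s^{-j})=\frac{1-y^k}{1-y}.
\]
\end{lemma}

\begin{proof}
Let $R_\pm(z)=\sum_{a\geq0}z^a\prod_{i=1}^a\psi(s^{\pm i})$. Since
$(1-s^i)\psi(s^i)=1-ys^i$ and $(1-s^i)\psi(s^{-i})=y-s^i$, comparing coefficients
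gives
\[
(1-z)R_+(z)=(1-ysz)R_+(sz),\qquad(1-yz)R_-(z)=(1-sz)R_-(sz).
\]
Hence the power series $(1-z)(1-yz)R_+(z)R_-(z)$ is invariant under $z\mapsto sz$,
and so equals its constant term $1$. Now take the coefficient of $z^{k-1}$ in
$R_+R_-=(1-z)^{-1}(1-yz)^{-1}$.
\end{proof}

\begin{prop}\label{prop:first}
Both $\ell_n$ and $g_n$ vanish along $\Delta$. With $\rho(x)=x/(1-x)^2$, one has
\[
\partial\ell_n=(1-u^n)\sum_{k\mid n}\bigl(\rho(s^k)-\rho(u^k)\bigr)=\partial g_n .
\]
\end{prop}

\begin{proof}
We use the identity
\begin{equation}\label{eq:rho}
-\frac{(1-yx)(1-yx^{-1})}{(1-y)^2(1-x)(1-x^{-1})}=\rho(x)-\rho(y),
\end{equation}
which is checked by clearing denominators. The difference
$\ell_n-\sum_{|\pi|=n}\sW_\pi$ is a linear combination of products of two or more
$\sW_\pi$ with $\pi\neq\emptyset$. By Lemma~\ref{lem:order}, $\ell_n$ therefore
vanishes along $\Delta$, and $\partial\ell_n$ is the sum of $\partial\sW_\pi$ over
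the hook cylinders of size $n$. Lemmas~\ref{lem:hook} and~\ref{lem:sum}, and
\eqref{eq:rho} with $(x,y)=(s^k,u^m)$, give
\[
\partial\ell_n=(1-u^n)\sum_{km=n}\bigl(\rho(s^k)-\rho(u^m)\bigr).
\]
This is the first equality, since $m$ also runs over the divisors of $n$.

Next, $\sG(t^k)$ vanishes along $\Delta$ because of its factor $1-t_1^kt_2^k$, and
$\partial(1-t_1^kt_2^k)=k$. By \eqref{eq:rho} with $(x,y)=(s^k,u^k)$ we get
$\partial\bigl(\sG(t^k)\bigr)=k\bigl(\rho(s^k)-\rho(u^k)\bigr)$, which gives the
second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
The function $\ell_n-g_n$ is $n$-admissible by Proposition~\ref{prop:adm}, and
vanishes to order at least $2$ along $\Delta$ by Proposition~\ref{prop:first}. It is
zero by Theorem~\ref{unique}.
\end{proof}

\section{The higher rank K-theoretic DT partition function}\label{sec:higher}

\subsection{Independence of the framing parameters}

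\begin{prop}\label{prop:framing}
The series $\sZ_r(q)$ does not depend on $w$.
\end{prop}

\begin{proof}
Consider the equivariant morphism
\[
\Quot_{\BA^3}(\OO^{\oplus r},n)\longrightarrow\Sym^n\BA^3
\longrightarrow(\Sym^n\BA^1)^3=\BA^{3n}.
\]
The first arrow is the Quot-to-Chow morphism. It is proper, being a base change of
the corresponding morphism for $\BP^3$. The second arrow is finite. The power sums
are coordinates on $\BA^{3n}$, with weights $t_i^k$ for $1\leq i\leq3$ and
$1\leq k\leq n$. The module $K_0^\TT(\BA^{3n})$ over the representation ring is free
on the class of $\OO$, and by the Koszul resolution the class of the origin is
$\prod_{i,k}(1-t_i^k)\cdot\OO$. All fixed points map to the origin. Pushing forward
\eqref{eq:loc} with $M=\mathcal K_{\vir}^{1/2}$, we conclude that
\[
\prod_{i,k}(1-t_i^k)\sum_{|\bpi|=n}[-T_\bpi^{\vir}]
\]
is a Laurent polynomial in $t$, $\kappa$ and $w$. By Lemma~\ref{lem:bounded} it has
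finite limits as any one $w_\alpha$ tends to $0$ or $\infty$. Hence it does not
involve $w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition~\ref{prop:framing} we may put $w_\alpha=z^\alpha$ and let $z\to0$. For
$\alpha<\beta$ all weights of $\sV_{\alpha\beta}$ tend to $0$, so
$\{\sV_{\alpha\beta}\}\to1$. Moreover
$\sum_{\alpha<\beta}(|\pi_\alpha|-|\pi_\beta|)=\sum_\alpha(r+1-2\alpha)|\pi_\alpha|$.
Thus \eqref{eq:split} and \eqref{eq:weight} give
\[
(-\kappa)^{r|\bpi|}[-T^{\vir}_\bpi]\ \longrightarrow\
\prod_{\alpha=1}^r(-\kappa)^{(2r+1-2\alpha)|\pi_\alpha|}[-\sV_{\pi_\alpha}]
=\prod_{\alpha=1}^r\ft^{(r-\alpha)|\pi_\alpha|}\,\sW_{\pi_\alpha}.
\]
Summing over $\bpi$, we obtain $\sZ_r(q)=\prod_{j=0}^{r-1}\sZ_1(\ft^jq)$. By
Theorem~\ref{thm:rank1},
\[
\log\sZ_r(q)=\sum_{n\geq1}\bigl(1+\ft^n+\dots+\ft^{(r-1)n}\bigr)\,g_n\,q^n,
\]
which is \eqref{eq:goal}.\qed

\end{document}
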